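\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\title{Optimal bounds for Riesz sequences near the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42A65, 42C15, 46B15}
\keywords{Beurling density, critical density, Riesz bounds, restricted invertibility}

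\begin{document}

\begin{abstract}
We show that reproducing kernels on metric measure spaces contain Riesz sequences of density at least $1-\ve$ whose normalized lower bound is arbitrarily close to $(1-\sqrt{1-\ve})^2$. No localization of the kernels is needed. If weights are allowed, the upper bound can at the same time be brought arbitrarily close to $(1+\sqrt{1-\ve})^2$. We also prove that both constants, and their ratio, are optimal, already for exponential systems on finite unions of boxes.
\end{abstract}

\maketitle

\section{Introduction}
In Paley--Wiener spaces, Gabor spaces and many other reproducing kernel Hilbert spaces, a set of kernels can be a Riesz sequence only if its Beurling density is at most a critical value. Bownik and van Velthoven \cite{BV26} recently proved that this value can be approached. This paper determines how the Riesz bounds behave as it is approached.

\subsection{Prior results}
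We state the results of the introduction on Euclidean space. Let $\cH\subseteq L^2(\R^d)$ have reproducing kernels $k_x$ satisfying the \emph{diagonal condition}
\begin{equation}\label{eq:dc}\tag{DC}
0<C_1\le\|k_x\|^2\le C_2<\infty\quad\text{for all }x.
\end{equation}
Write $D^\pm$ for the usual Beurling densities and $D_0^\pm$ for those relative to the measure $\|k_x\|^2dx$. Under weak localization \eqref{eq:wl} and the homogeneous approximation property \eqref{eq:hap}, both recalled in Section \ref{sec:rkhs}, every Riesz sequence $\{k_\lambda\}_{\lambda\in\Lambda}$ has $D_0^+(\Lambda)\le1$; see \cite{FGHKR}. The converse direction is \cite[Theorem 1.3]{BV26}.

\begin{theorem}[\cite{BV26}]\label{thm:old}
Assume \eqref{eq:dc}, \eqref{eq:wl} and \eqref{eq:hap}. For each $\ve>0$, there is a Riesz sequence $\{k_\lambda\}_{\lambda\in\Lambda}$ with $D_0^-(\Lambda)\ge1-\ve$.
\end{theorem}

The general form of this result, \cite[Theorem 4.2]{BV26}, concerns frames on metric measure spaces with the frame measure/density property. For Parseval frames of unit vectors, it gives an absolute upper Riesz bound and a lower bound $c_1(\ve)$ that is not made explicit. Some sets carry no Riesz basis of exponentials \cite{KNO,OC,Wan}, and badly conditioned subsets of finite abelian groups appear in \cite{FMS}. We know of no earlier determination of the best possible $c_1(\ve)$, or of its order.

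In finite dimensions, Spielman and Srivastava \cite{SS} select $(1-\ve)n$ vectors from an equal norm tight frame in dimension $n$, with normalized lower bound $(1-\sqrt{1-\ve})^2$. Youssef \cite{Yo} controls both bounds by using weights, as in \cite{BSS}. Restricted invertibility has been transferred to exponentials on bounded sets \cite{Ve} and to localized frames \cite{CP}. In general, however, a bound on the Beurling density requires a prescribed number of points in each cell of a partition. Results of that kind are proved in \cite{BL,Bo,CL}, but they do not reach the critical density for general frames. For instance, the recent theorem of Chen and Liu \cite{CL} needs a bound on the rank of the cells, and its hypotheses imply that a cell from which $m$ vectors are taken has mass greater than $(3+2\sqrt2)m$.

\subsection{New results}
For $0\le\ve<1$, put
\[
a(\ve):=(1-\sqrt{1-\ve})^2,\qquad b(\ve):=(1+\sqrt{1-\ve})^2 .
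\]
Then $\ve^2/4\le a(\ve)\le\ve^2$. Throughout, $C_0$ is a sufficiently large absolute constant. Our first result removes both localization conditions from Theorem \ref{thm:old} and gives explicit bounds.

\begin{theorem}\label{thm:kernels}
Assume only \eqref{eq:dc}, set $u_x:=k_x/\|k_x\|$, and let $\ve,\eta\in(0,1)$.
\begin{enumerate}[(i)]
\item There is $\Lambda$ with $D_0^-(\Lambda)\ge1-\ve$ such that $\{u_\lambda\}_{\lambda\in\Lambda}$ has Riesz bounds $(1-\eta)a(\ve)$ and $C_0(\eta\ve)^{-2}$. If \eqref{eq:wl} and \eqref{eq:hap} hold, the upper bound can be taken to be $C_0\eta^{-2}$.
\item There are $\Lambda$ with $D_0^-(\Lambda)\ge1-\ve$ and weights $s_\lambda>0$ such that $\{\sqrt{s_\lambda}\,u_\lambda\}_{\lambda\in\Lambda}$ has Riesz bounds $(1-\eta)a(\ve)$ and $(1+\eta)b(\ve)$.
\end{enumerate}
\end{theorem}

The versions on metric measure spaces are Theorems \ref{thm:main} and \ref{thm:main2}. For the exponentials $e_\lambda(x):=e^{2\pi i\lambda\cdot x}$, they give the following.

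\begin{theorem}\label{thm:exp}
Let $\Omega\subseteq\R^d$ have finite positive measure and let $\ve,\eta\in(0,1)$. There is $\Lambda$ with $D^-(\Lambda)\ge(1-\ve)|\Omega|$ such that $\{e_\lambda\}_{\lambda\in\Lambda}$ has Riesz bounds $(1-\eta)a(\ve)|\Omega|$ and $C_0\eta^{-2}|\Omega|$ in $L^2(\Omega)$. There is also a weighted system $\{\sqrt{s_\lambda}\,e_\lambda\}_{\lambda\in\Lambda'}$ with $D^-(\Lambda')\ge(1-\ve)|\Omega|$ and Riesz bounds $(1-\eta)a(\ve)|\Omega|$ and $(1+\eta)b(\ve)|\Omega|$.
\end{theorem}

Our second main result says that these constants are optimal at every density.

\begin{theorem}\label{thm:sharp}
For all $d\in\N$ and $\eta>0$, there is a finite union of boxes $\Omega\subseteq\R^d$ with the following property. Suppose that $0\le\ve<1$, that $D^+(\Lambda)\ge(1-\ve)|\Omega|$, and that $\{\sqrt{s_\lambda}\,e_\lambda\}_{\lambda\in\Lambda}$ is a Riesz sequence in $L^2(\Omega)$ with bounds $A|\Omega|$ and $B|\Omega|$. Then
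\[
A\le s\,(a(\ve)+\eta)\quad\text{and}\quad B\ge s\,(b(\ve)-\eta)
\]
for some $s$ with $\inf_\lambda s_\lambda\le s\le\sup_\lambda s_\lambda$. In particular, $s=1$ for unweighted systems.
\end{theorem}

Together, the last two theorems solve two extremal problems. For $0<\ve<1$,
\[
\inf_\Omega\ \sup_\Lambda\ A=(1-\sqrt{1-\ve})^2,
\qquad
\sup_\Omega\ \inf_{\Lambda,\,(s_\lambda)}\ \frac BA=\bigg(\frac{1+\sqrt{1-\ve}}{1-\sqrt{1-\ve}}\bigg)^2,
\]
where $\Lambda$ ranges over Riesz sequences with $D^-(\Lambda)\ge(1-\ve)|\Omega|$, unweighted in the first formula. Without weights, the optimal condition number $B/A$ is of order $\ve^{-2}$.

Two questions remain open. We do not know whether $a(\ve)$ and $b(\ve)$ can be approached simultaneously without weights. Nor do we know whether the unweighted upper bound can be made independent of $\ve$ with no hypothesis beyond \eqref{eq:dc}.

\subsection{Methods}
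The existence results rest on Theorem \ref{thm:selector}, which selects $m$ points from each cell of mass slightly larger than $m+1$. We use the mixed characteristic polynomials of Marcus, Spielman and Srivastava \cite{MSS}. The new point is a bound on their smallest root. It is proved by eliminating one variable at a time, in the spirit of Gurvits \cite{Gu}, using an extension of Darroch's theorem \cite{Da} on the mode of a sum of Bernoulli variables. The use of weights to meet two constraints at once goes back to \cite{BSS}. To make the upper bound independent of $\ve$, we first pass to a discrete frame by Bownik's results \cite{Bo}, and use the frame measure as in \cite{BV25,BV26}.

The set in Theorem \ref{thm:sharp} is a union of many small pieces. Each piece can be spread out evenly by translations that fix the others. These translations replace the independence in the leave-one-out argument for the Marchenko--Pastur law, and they are available for every $\Lambda$.

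\subsection{Organization}
Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:selector} proves the selection theorem. The metric setting is described in Section \ref{sec:rkhs}. Existence is proved in Section \ref{sec:main} and optimality in Section \ref{sec:sharp}. Section \ref{sec:examples} contains the examples.

\section{Preliminaries on frames and Riesz sequences}\label{sec:prelim}

\subsection{Frames and Riesz sequences}
Let $\cH$ be a separable Hilbert space and $(X,\mu)$ a measure space. A weakly measurable family $\{g_x\}_{x\in X}$ in $\cH$ has \emph{Bessel bound} $B$ if its frame operator $S=\int_Xg_x\otimes g_x\,d\mu(x)$ satisfies $S\le B\bI$. It is a \emph{frame} with bounds $A,B>0$ if also $S\ge A\bI$, and a \emph{Parseval frame} if $S=\bI$. Countable families carry the counting measure and may contain repetitions. Such a family is a \emph{Riesz sequence} with bounds $A,B>0$ if its Gram matrix lies between $A\bI$ and $B\bI$.

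\subsection{Mixed characteristic polynomials}
A real polynomial is \emph{real stable} if it does not vanish when all variables lie in the open upper half-plane. Examples are $\det(x\bI+\sum_jz_jA_j)$, as polynomials in $z$, for $x>0$ and $A_j\ge0$. Applying $1-\partial_j$ preserves real stability, and so does fixing a variable at a real value, unless the result is zero; see \cite[Section 3]{MSS}.

\begin{lemma}\label{lem:pick}
Let $f$ be real stable. Fix real values of all variables except $z_j$ such that the resulting polynomial is nonzero, and let $\rho_r\in\R$ be its roots. Then, for each $i$,
\[
\frac{\partial_if}{f}=\alpha-\beta z_j+\sum_r\frac{\alpha_r}{z_j-\rho_r}\qquad\text{with }\alpha\in\R,\ \beta\ge0,\ \alpha_r\ge0 .
\]
In particular, $\partial_if/f$ is nonincreasing in $z_j$ on intervals where $f\neq0$.
\end{lemma}

\begin{proof}
If all variables lie in the upper half-plane, the roots of $f$ in $z_i$ lie in the closed lower half-plane, so $\operatorname{Im}(\partial_if/f)\le0$. By continuity, this persists when the variables other than $z_j$ become real. A real rational function mapping the upper half-plane into the closed lower one has the stated form.
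\end{proof}

For positive semidefinite $n\times n$ matrices $B_1,\dots,B_m$, define
\[
\chi[B_1,\dots,B_m](x):=x^{m-n}\prod_{i=1}^m(1-\partial_i)\det\Big(x\bI+\sum_{i=1}^mz_iB_i\Big)\Big|_{z=0}.
\]
The following is \cite[Theorem 4.1, Corollary 4.4, Theorem 5.1]{MSS} after rescaling; for (ii) in this form, see \cite[Section 2]{Bo}.

\begin{theorem}[\cite{MSS}]\label{thm:mss}
The polynomial $\chi=\chi[B_1,\dots,B_m]$ has only real roots. Moreover:
\begin{enumerate}[(i)]
\item If $v_i$ are independent, finitely supported random vectors with $\mathbb E\,v_i\otimes v_i=B_i$, and $G$ is their Gram matrix, then $\chi(x)=\mathbb E\det(x\bI-G)$.
\item If $\sum_iB_i\le\delta\bI$ and $\tr B_i\le1$ for all $i$, then all roots are at most $(1+\sqrt\delta)^2$.
\end{enumerate}
\end{theorem}

By (i), $\chi$ is monic of degree $m$ and affine in each $B_i$, and its roots are nonnegative with sum $\sum_i\tr B_i$. Part (i) of the next lemma is the usual interlacing argument.

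\begin{lemma}\label{lem:round}
Let $0<a<b$. For $i=1,\dots,m$, let $U_i$ be a finite set of unit vectors and $B_i$ a convex combination of the matrices $u\otimes u$, $u\in U_i$. Let $\chi=\chi[B_1,\dots,B_m]$.
\begin{enumerate}[(i)]
\item If all roots of $\chi$ are $>a$ (resp.\ $<b$), there are $u_i\in U_i$ whose Gram matrix has all eigenvalues $>a$ (resp.\ $<b$).
\item If all roots of $\chi$ lie in $(a,b)$, there are $u_i\in U_i$ and $s_i\in(a,b)$ such that the Gram matrix of $\{\sqrt{s_i}\,u_i\}$ has its spectrum in $(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We replace the $B_i$ by rank one matrices one at a time, keeping the condition on the roots. It suffices to describe one step. For $c\in[0,\infty)^{U_1}$, let $\chi_c$ be the polynomial obtained by replacing $B_1$ with $\sum_uc_u\,u\otimes u$. Thus $\chi=\chi_\pi$ for a probability vector $\pi$. The functions $L(c):=(-1)^m\chi_c(a)$ and $M(c):=\chi_c(b)$ are affine.

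Suppose all roots of $\chi_\pi$ are $>a$ and $L(c)\ge L(\pi)$. Then $L>0$ on the segment from $\pi$ to $c$. The roots are real and move continuously, so all roots of $\chi_c$ are $>a$. The same holds for $M$ and roots $<b$. For (i), we therefore maximize $L$ (resp.\ $M$) at a vertex of the probability simplex.

For (ii), consider $P=\{c\ge0:M(c)=M(\pi)\}$. For $c\in P$, the roots of $\chi_c$ lie in $[0,b)$, whence $\sum_uc_u\le mb$. So $P$ is a polytope, and its vertices have at most one nonzero coordinate. Take a vertex at which $L$ is maximal. At the end of the process, the weights $s_i$ are the diagonal entries of the Gram matrix, and hence lie in $(a,b)$.
\end{proof}

\subsection{Discretization and binary selectors}
The next two results are \cite[Corollary 7.7]{Bo} and \cite[Theorem 5.3]{Bo}. They are used only for Theorem \ref{thm:main2}.

\begin{theorem}[\cite{Bo}]\label{thm:disc}
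Let $\{g_x\}_{x\in X}$ be a frame with bounds $A,B$ and $\sup_x\|g_x\|<\infty$. For every small $\theta>0$, there is a countable family $\Gamma$ in $X$ such that $\{g_\gamma\}_{\gamma\in\Gamma}$ is a frame with bounds $(A-\theta)K$ and $(B+\theta)K$, where $K\to\infty$ as $\theta\to0$.
\end{theorem}

To \emph{halve} a countable set, group it in any prescribed way into pairs and singletons, and then keep one element of each pair and some of the singletons.

\begin{theorem}[\cite{Bo}]\label{thm:binary}
Let $\{g_i\}_{i\in I}$ have Bessel bound $1$, and let $\|g_i\|^2\le\alpha<2^{-N}$ for all $i$. Whatever groupings are prescribed at each stage, $I$ can be halved $N$ times so that the remaining set $I'$ satisfies
\[
\Big\|2^N\sum_{i\in I'}g_i\otimes g_i-\sum_{i\in I}g_i\otimes g_i\Big\|\le c_0\sqrt{2^N\alpha},
\]
where $c_0>1$ is an absolute constant.
\end{theorem}

\section{Selectors with prescribed cardinalities}\label{sec:selector}

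\subsection{The smallest root}
For $\gamma=0$ and $p_r\ge0$, the following lemma is contained in Darroch's theorem \cite{Da}. We need to allow negative parameters.

\begin{lemma}\label{lem:darroch}
Let $P(w)=e^{\gamma(w-1)}\prod_r(1+p_r(w-1))=\sum_jc_jw^j$, where the product is finite, $\gamma\in\R$ and $p_r<1$. If $P'(1)\ge m$ for an integer $m\ge0$, then $0<c_0\le c_1\le\dots\le c_m$.
\end{lemma}

\begin{proof}
Clearly $c_0>0$. We use induction on $m$. Let $P_r$ be $P$ with the $r$-th linear factor removed. Since $P'(1)=\gamma+\sum_rp_r$, we have
\[
P'(w)-P'(1)P(w)=\sum_rp_r\big(P_r(w)-P(w)\big)=\sum_rp_r^2\,(1-w)P_r(w).
\]
As $P_r'(1)=P'(1)-p_r\ge m-1$, the induction hypothesis shows that the coefficients of $(1-w)P_r$ up to order $m-1$ are nonnegative. Hence $jc_j\ge P'(1)c_{j-1}$ for $1\le j\le m$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:step}
Let $t=(t_1,t')\in(0,\infty)^l$, and let $f$ be real stable and positive on $\prod_{i}[0,t_i]$. Suppose that $m\in\N$ and
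\[
\frac{\partial_1f}{f}(t)\ge1+\frac{m+1}{t_1}.
\]
Then $\tilde f:=(\partial_1-1)^mf|_{z_1=0}$ is real stable and positive on $\prod_{i\ge2}[0,t_i]$, and
\[
\frac{\partial_i\tilde f}{\tilde f}(t')\ge\frac{\partial_if}{f}(t)\qquad\text{for all }i\ge2 .
\]
\end{lemma}

\begin{proof}
For a polynomial $q$ of one variable, $(\partial-1)^mq(0)$ is $m!\,t_1^{-m}$ times the coefficient of $w^m$ in $e^{-t_1w}q(t_1w)$. Fix $y\in\prod_{i\ge2}[0,t_i]$. The roots $\rho_r$ of $f(\cdot,y)$ are real and lie outside $[0,t_1]$. Thus
\[
P(w):=e^{-t_1(w-1)}\frac{f(t_1w,y)}{f(t_1,y)}=e^{-t_1(w-1)}\prod_r\big(1+p_r(w-1)\big),\qquad p_r=\frac{t_1}{t_1-\rho_r}<1 .
\]
By the monotonicity in Lemma \ref{lem:pick},
\[
P'(1)=t_1\Big(\frac{\partial_1f}{f}(t_1,y)-1\Big)\ge t_1\Big(\frac{\partial_1f}{f}(t)-1\Big)\ge m+1 .
\]
By Lemma \ref{lem:darroch}, the coefficient $c_m$ of $P$ is positive. So $\tilde f(y)>0$, and $\tilde f$ is real stable.

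Now take $y=t'$ and $i\ge2$. Subtract from the formula of Lemma \ref{lem:pick} at $z_1=t_1w$ its value at $w=1$, and multiply by $P(w)$. This gives
\[
e^{-t_1(w-1)}\frac{\partial_if(t_1w,t')}{f(t)}
=\frac{\partial_if}{f}(t)\,P(w)+\beta t_1(1-w)P(w)+\sum_r\frac{\alpha_rt_1}{(t_1-\rho_r)^2}(1-w)P_r(w).
\]
We have $P'(1)\ge m$ and $P_r'(1)\ge m$. By Lemma \ref{lem:darroch}, the coefficients of $w^m$ in $(1-w)P$ and $(1-w)P_r$ are nonnegative. The coefficient of $w^m$ on the left is $c_m(\partial_i\tilde f/\tilde f)(t')$. Comparing coefficients finishes the proof.
\end{proof}

\begin{proposition}\label{prop:roots}
Let $0<\delta<1$, and let $A_1,\dots,A_l\ge0$ be matrices of trace one. Suppose that $\nu_j>0$ and $m_j\in\N$ satisfy
\[
\sum_j\nu_jA_j\le\bI\qquad\text{and}\qquad m_j+1\le\delta\nu_j\quad\text{for all }j.
\]
Let $\chi$ be the polynomial associated with the list containing $m_j$ copies of each $A_j$. Then all roots of $\chi$ lie in $\big((1-\sqrt\delta)^2,(1+\sqrt\delta)^2\big)$.
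\end{proposition}

\begin{proof}
Since $\sum_jm_jA_j\le\delta'\bI$ for some $\delta'<\delta$, the upper bound follows from Theorem \ref{thm:mss}(ii).

Let $0<x\le(1-\sqrt\delta)^2$. Put $f(z):=\det(x\bI+\sum_jz_jA_j)$, $h:=\sqrt\delta-\delta$ and $t_j:=h\nu_j$. Then $f$ is positive on $\prod_j[0,t_j]$, and
\[
\frac{\partial_jf}{f}(t)=\tr\Big(A_j\big(x\bI+h\textstyle\sum_i\nu_iA_i\big)^{-1}\Big)\displaystyle\ge\frac1{x+h}\ge\frac1{1-\sqrt\delta}=1+\frac\delta h\ge1+\frac{m_j+1}{t_j}.
\]
Applying Lemma \ref{lem:step} to each variable in turn gives $\prod_j(\partial_j-1)^{m_j}f(0)>0$. This number equals $\chi(x)$ up to a nonzero factor, so $\chi(x)\ne0$.

As in \cite{CL}, we exclude the root $0$ by Rado's theorem \cite{Ra}: finitely many sets of vectors have a linearly independent transversal if any $r$ of them span a space of dimension at least $r$. For every $F\subseteq\{1,\dots,l\}$,
\[
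\rank\sum_{j\in F}\nu_jA_j\ge\tr\sum_{j\in F}\nu_jA_j\ge\sum_{j\in F}m_j .
\]
Hence the random vectors in Theorem \ref{thm:mss}(i) are linearly independent with positive probability, and $|\chi(0)|=\mathbb E\det G>0$.
\end{proof}

\subsection{The selection theorem}
The following result needs neither a metric nor a lower frame bound.

\begin{theorem}\label{thm:selector}
Let $\{g_x\}_{x\in X}$ be nonzero vectors with Bessel bound $1$. Put $u_x:=g_x/\|g_x\|$ and $d\nu:=\|g_x\|^2d\mu$. Let $X_1,X_2,\dots$ be disjoint measurable sets with $0<\nu(X_j)<\infty$, and let $m_j\in\N$ satisfy
\[
\delta_0:=\sup_j\frac{m_j+1}{\nu(X_j)}<\delta<1 .
\]
Each of the following is achieved by a set $\Lambda\subseteq\bigcup_jX_j$ with $\#(\Lambda\cap X_j)=m_j$ for all $j$.
\begin{enumerate}[(i)]
\item $\{u_\lambda\}_{\lambda\in\Lambda}$ has Riesz bounds $(1-\sqrt\delta)^2$ and $36(\sqrt\delta-\sqrt{\delta_0})^{-2}$.
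\item For suitable $s_\lambda>0$, $\{\sqrt{s_\lambda}\,u_\lambda\}_{\lambda\in\Lambda}$ has Riesz bounds $(1-\sqrt\delta)^2$ and $(1+\sqrt\delta)^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\gamma:=\sqrt\delta-\sqrt{\delta_0}$ and $\delta_1:=(\sqrt{\delta_0}+\gamma/2)^2$. The $\nu$-average of $u_x\otimes u_x$ over $X_j$ lies in the closed convex hull of $\{u_x\otimes u_x:x\in X_j\}$ in the trace norm. Approximate it by a convex combination $A_j$ supported on a finite set $F_j\subseteq X_j$. If the errors decay fast enough, then $\sum_j\nu(X_j)A_j\le(\delta_1/\delta_0)\bI$. With $\nu_j:=\nu(X_j)\delta_0/\delta_1$, we obtain
\[
\sum_j\nu_jA_j\le\bI,\qquad m_j+1\le\delta_1\nu_j .
\]
It suffices to make the selection from $F_1,\dots,F_l$ for every $l$. Indeed, each cell offers only finitely many choices and the weights lie in a compact interval, so a diagonal argument gives a selection for all cells with the same bounds. We may thus work in finite dimensions. The selected points are automatically distinct, since the selected vectors are linearly independent.

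Part (ii) follows from Proposition \ref{prop:roots} and Lemma \ref{lem:round}(ii).

For (i), let $K:=16/\gamma^2$ and $n_j:=\lceil K\nu_j\rceil<(K+1)\nu_j$. By Theorem \ref{thm:mss}(ii) and Lemma \ref{lem:round}(i), we can choose $n_j$ points from each $F_j$, possibly with repetitions, such that the chosen unit vectors have Bessel bound
\[
B:=(1+\sqrt{K+1})^2\le(\sqrt K+2)^2\le36/\gamma^2 .
\]
Let $A_j'$ be the average of $u_x\otimes u_x$ over the points chosen from $F_j$, and put $\nu_j':=n_j/B$. Then $\sum_j\nu_j'A_j'\le\bI$ and
\[
\frac{m_j+1}{\nu_j'}\le\frac{\delta_1B}{K}\le\delta_1(1+\gamma/2)^2\le\delta .
\]
Proposition \ref{prop:roots} and Lemma \ref{lem:round}(i) now select $m_j$ of these points in each cell, with lower Riesz bound $(1-\sqrt\delta)^2$. The upper bound $B$ is inherited.
\end{proof}

For $m_j=1$, the theorem requires $\inf_j\nu(X_j)>2$. One might expect mass greater than $1$ to suffice, but the number $2$ cannot be lowered.

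\begin{example}
Let $\{v_w\}$ be an orthonormal basis indexed by the nonempty words in $D$ letters. Form one cell from the $D$ vectors $v_i$ indexed by single letters. For each word $w$, form a cell from the $2D$ vectors $(\pm v_w+v_{wi})/\sqrt2$. Give each cell the uniform measure of mass $2D/(D+2)$. The frame operator is diagonal with entries at most $1$. Any choice of one vector per cell contains a chain $v_{w_1}$, $(\pm v_{w_1}+v_{w_2})/\sqrt2$, $(\pm v_{w_2}+v_{w_3})/\sqrt2,\dots$. The first $r$ of these vectors have a linear combination with coefficients of modulus at least $1$ that equals $v_{w_r}$. So no such choice is a Riesz sequence.
\end{example}

\section{Reproducing kernels on metric measure spaces}\label{sec:rkhs}

\subsection{Assumptions}
We use the setting of \cite{BV25,BV26}. Thus $X$ is a metric space with a Borel measure $\mu$ such that $\mu(X)=\infty$, all balls have finite measure, and:
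\begin{enumerate}[-]
\item $\inf_x\mu(B_r(x))>0$ for some $r>0$;
\item $\sup_x\mu(B_{r+1}(x)\setminus B_r(x))/\mu(B_r(x))\to0$ as $r\to\infty$;
\item $\mu(B_{2r}(x))\le C_d\,\mu(B_r(x))$ for all $x$ and all large $r$.
\end{enumerate}
By \cite[Section 3]{BV25}, it follows that, for every $r'>0$,
\begin{equation}\label{eq:balls}
\lim_{r\to\infty}\sup_x\frac{\mu(B_{r+r'}(x))}{\mu(B_r(x))}=1,\qquad\lim_{r\to\infty}\inf_x\mu(B_r(x))=\infty .
\end{equation}
All of this remains true for any measure $\nu$ whose density with respect to $\mu$ lies between two positive constants.

\subsection{Beurling densities}
For such $\nu$ and any Borel measure $\sigma$, set
\[
D_\nu^-(\sigma):=\liminf_{r\to\infty}\inf_x\frac{\sigma(B_r(x))}{\nu(B_r(x))},\qquad
D_\nu^+(\sigma):=\limsup_{r\to\infty}\sup_x\frac{\sigma(B_r(x))}{\nu(B_r(x))}.
\]
A countable family is identified with its counting measure. For large $R$, a maximal $2R$-separated set $Y\subseteq X$ is countable and yields a Borel partition $\{X_y\}_{y\in Y}$ with $B_R(y)\subseteq X_y\subseteq B_{2R}(y)$. We call this an \emph{$R$-partition}.

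\begin{lemma}\label{lem:compare}
If $\sigma(X_y)\le\sigma'(X_y)$ for all cells of an $R$-partition, then $D_\nu^\pm(\sigma)\le D_\nu^\pm(\sigma')$.
\end{lemma}

\begin{proof}
Every cell meeting $B_r(x)$ lies in $B_{r+4R}(x)$. Hence $\sigma(B_r(x))\le\sigma'(B_{r+4R}(x))$, and \eqref{eq:balls} applies.
\end{proof}

\subsection{Localization conditions}
Let $\cH\subseteq L^2(X,\mu)$ be an infinite-dimensional reproducing kernel Hilbert space satisfying \eqref{eq:dc}. Put $d\mu_0:=\|k_x\|^2d\mu$ and $D_0^\pm:=D^\pm_{\mu_0}$. For a frame $\{g_\gamma\}_{\gamma\in\Gamma}$ with frame operator $S$, define
\[
M^-(\Gamma):=\liminf_{r\to\infty}\inf_x\frac1{\#(\Gamma\cap B_r(x))}\sum_{\gamma\in\Gamma\cap B_r(x)}\langle g_\gamma,S^{-1}g_\gamma\rangle ,
\]
and define $M^+(\Gamma)$ likewise with $\limsup$ and $\sup$. Following \cite{BV25}, a system $\{g_x\}_{x\in X}$ has the \emph{frame measure/density property} if
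\begin{equation}\label{eq:frd}
M^-(\Gamma)=1/D_0^+(\Gamma)\quad\text{and}\quad M^+(\Gamma)=1/D_0^-(\Gamma)
\end{equation}
for every countable family $\Gamma$ for which $\{g_\gamma\}_{\gamma\in\Gamma}$ is a frame for $\cH$. By \cite[Theorem 4.3]{BV25}, this holds if $\inf_x\|g_x\|>0$ and
\begin{gather}
\lim_{r\to\infty}\sup_x\int_{X\setminus B_r(x)}|g_x(y)|^2\,d\mu(y)=0,\label{eq:wl}\tag{WL}\\
\lim_{r\to\infty}\sup_x\sum_{\lambda\in\Lambda\setminus B_r(x)}|g_\lambda(x)|^2=0\quad\text{whenever $\{g_\lambda\}_{\lambda\in\Lambda}$ is Bessel.}\label{eq:hap}\tag{HAP}
\end{gather}
In the introduction, these conditions refer to $g_x=k_x$.

\section{Riesz sequences near the critical density}\label{sec:main}
Throughout this section, $\{g_x\}_{x\in X}$ is a frame with $0<c\le\|g_x\|^2\le C<\infty$. We write $u_x:=g_x/\|g_x\|$ and $d\nu:=\|g_x\|^2d\mu$. The first theorem holds in any separable Hilbert space. For a frame that is not Parseval, it can be applied to $\{S^{-1/2}g_x\}_{x\in X}$.

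\begin{theorem}\label{thm:main}
Let $\{g_x\}_{x\in X}$ be a Parseval frame and let $\ve,\eta\in(0,1)$. Each of the following is achieved by a set $\Lambda\subseteq X$ with $D_\nu^-(\Lambda)\ge1-\ve$.
\begin{enumerate}[(i)]
\item $\{u_\lambda\}_{\lambda\in\Lambda}$ has Riesz bounds $(1-\eta)a(\ve)$ and $C_0(\eta\ve)^{-2}$.
\item For suitable $s_\lambda>0$, $\{\sqrt{s_\lambda}\,u_\lambda\}_{\lambda\in\Lambda}$ has Riesz bounds $(1-\eta)a(\ve)$ and $(1+\eta)b(\ve)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $\delta<1$ by $\sqrt\delta=\sqrt{1-\ve}+\frac\eta3\sqrt{a(\ve)}$. Then
\[
(1-\sqrt\delta)^2\ge(1-\eta)a(\ve),\qquad(1+\sqrt\delta)^2\le(1+\eta)b(\ve).
\]
Take an $R$-partition and put $m_y:=\lceil(1-\ve)\nu(X_y)\rceil$. Then $\delta_0\le1-\ve+2/\inf_y\nu(X_y)$. By \eqref{eq:balls}, for large $R$ we have $\sqrt\delta-\sqrt{\delta_0}\ge\frac\eta4\sqrt{a(\ve)}\ge\eta\ve/8$. Theorem \ref{thm:selector} gives the Riesz bounds, and Lemma \ref{lem:compare} gives the density.
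\end{proof}

Now let $\cH$ be a reproducing kernel Hilbert space as in Section \ref{sec:rkhs}. To obtain upper bounds independent of $\ve$, we select from a discrete frame of nearly uniform density.

\begin{lemma}\label{lem:sub}
Let $\{g_\gamma\}_{\gamma\in\Gamma}$ be a frame for $\cH$ with bounds $A,B$ satisfying \eqref{eq:frd} and $0<D_0^-(\Gamma)\le D_0^+(\Gamma)<\infty$. Let $\ve\in(0,1)$, and suppose that
\[
q:=(1-\ve)\,D_0^+(\Gamma)/D_0^-(\Gamma)<\delta<1 .
\]
Then there is $\Lambda\subseteq\Gamma$ with $D_0^-(\Lambda)\ge1-\ve$ such that $\{u_\lambda\}_{\lambda\in\Lambda}$ has lower Riesz bound $\frac AB(1-\sqrt\delta)^2$.
\end{lemma}

\begin{proof}
Let $S$ be the frame operator and $h_\gamma:=S^{-1/2}g_\gamma$. Let $\sigma$ be the measure with mass $\|h_\gamma\|^2$ at each $\gamma\in\Gamma$. By \eqref{eq:frd},
\[
D_0^-(\sigma)\ge M^-(\Gamma)D_0^-(\Gamma)=(1-\ve)/q .
\]
So, for an $R$-partition, the masses $\sigma(X_y)$ are finite and tend to infinity uniformly as $R\to\infty$. For large $R$, Theorem \ref{thm:selector}(i) applies to the Parseval frame $\{h_\gamma\}_{\gamma\in\Gamma}$ with $m_y:=\lceil q\sigma(X_y)\rceil$. The resulting set has $D_0^-(\Lambda)\ge1-\ve$ by Lemma \ref{lem:compare}, and
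\[
\Big\|\sum_\lambda c_\lambda g_\lambda\Big\|^2\ge A\Big\|\sum_\lambda c_\lambda h_\lambda\Big\|^2\ge A(1-\sqrt\delta)^2\sum_\lambda|c_\lambda|^2\|h_\lambda\|^2 .
\]
It remains to note that $\|h_\lambda\|^2\ge\|g_\lambda\|^2/B$.
\end{proof}

The next theorem contains both assertions of \cite[Theorem 4.2]{BV26}, in quantitative form.

\begin{theorem}\label{thm:main2}
Let $\ve,\eta\in(0,1)$.
\begin{enumerate}[(i)]
\item Suppose $\{g_x\}_{x\in X}$ is a Parseval frame for $\cH$ and $\{u_x\}_{x\in X}$ has the frame measure/density property. Then there is $\Lambda$ with $D_0^-(\Lambda)\ge1-\ve$ such that $\{u_\lambda\}_{\lambda\in\Lambda}$ has Riesz bounds $(1-\eta)a(\ve)$ and $C_0\eta^{-2}$.
\item Suppose $\{g_x\}_{x\in X}$ is any frame for $\cH$ with the frame measure/density property. Then there is $\Lambda$ with $D_0^-(\Lambda)\ge1-\ve$ such that $\{g_\lambda\}_{\lambda\in\Lambda}$ has Riesz bounds $c_1\ve^2$ and $c_2$, where $c_1,c_2>0$ do not depend on $\ve$.
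\end{enumerate}
\end{theorem}

\begin{proof}
(i) Choose $\delta\in(1-\ve,1)$ with $(1-\sqrt\delta)^2\ge(1-\eta/2)a(\ve)$. Let $0<\theta\le\eta/10$ satisfy $(1-\ve)(1+\theta)^2<\delta(1-\theta)^2$. Since $\{u_x\}$ is a Parseval frame with respect to $\nu$, Theorem \ref{thm:disc} yields a frame $\{u_\gamma\}_{\gamma\in\Gamma_1}$ with bounds $(1\pm\theta)K_1$. Decreasing $\theta$, we may assume $K_1\ge2K_*$, where $K_*:=200c_0^2\eta^{-2}$. The numbers $\langle u_\gamma,S^{-1}u_\gamma\rangle$ lie between the reciprocals of the frame bounds, so \eqref{eq:frd} gives
\[
(1-\theta)K_1\le D_0^-(\Gamma_1)\le D_0^+(\Gamma_1)\le(1+\theta)K_1 .
\]
Choose $N\ge1$ with $K:=2^{-N}K_1\in[K_*,2K_*)$, and an $R$-partition with $\#(\Gamma_1\cap X_y)\ge2^N/\theta$ for all $y$. Apply Theorem \ref{thm:binary} to the vectors $u_\gamma/\sqrt{2K_1}$. At each stage, form pairs inside the cells, with at most one singleton per cell. Since $c_0\sqrt{2/K}\le\eta/10$, we obtain a frame $\{u_\gamma\}_{\gamma\in\Gamma}$ with bounds $(1\pm\eta/5)K$. Moreover,
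\[
\big|\#(\Gamma\cap X_y)-2^{-N}\#(\Gamma_1\cap X_y)\big|\le1\quad\text{for all }y.
\]
By Lemma \ref{lem:compare}, both densities $D_0^\pm(\Gamma)$ lie between $(1-\theta)^2K$ and $(1+\theta)^2K$. Lemma \ref{lem:sub}, applied to $\{u_\gamma\}_{\gamma\in\Gamma}$, gives $\Lambda$ with lower bound $(1-2\eta/5)(1-\eta/2)a(\ve)\ge(1-\eta)a(\ve)$. The upper bound $2K\le4K_*$ is inherited from $\Gamma$.

(ii) By Theorem \ref{thm:disc}, fix a frame $\{g_\gamma\}_{\gamma\in\Gamma_0}$ with bounds $A_0,B_0$, independently of $\ve$. Since $c/B_0\le\langle g_\gamma,S^{-1}g_\gamma\rangle\le1$, \eqref{eq:frd} gives $1\le D_0^-(\Gamma_0)\le D_0^+(\Gamma_0)<\infty$. By the doubling condition, there is $M\ge1$ such that every $R$-partition with $R$ large satisfies
\[
M^{-1}\mu_0(X_y)\le\#(\Gamma_0\cap X_y)\le M\mu_0(X_y)\quad\text{for all }y.
\]
Repeat each point of $\Gamma_0$ between $1$ and $M^2+2$ times, so that the new family $\Gamma$ has exactly $\lceil M\mu_0(X_y)\rceil$ points in $X_y$. It has frame bounds $A_0$ and $(M^2+2)B_0$. By Lemma \ref{lem:compare}, $D_0^+(\Gamma)/D_0^-(\Gamma)\to1$ as $R\to\infty$. For large $R$, Lemma \ref{lem:sub} applies with $\delta=(1-\ve/2)^2>1-\ve$, for which $(1-\sqrt\delta)^2=\ve^2/4$.
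\end{proof}

\section{Optimality of the bounds}\label{sec:sharp}

\subsection{A matrix inequality}
Let $\tau=\frac1m\tr$ be the normalized trace on $m\times m$ matrices. We write scalars for multiples of the identity.

\begin{lemma}\label{lem:rank}
Let $K>0$, $Y\ge0$ and let $Z$ be Hermitian. Then
\begin{gather}
\tau\big(Y(Z+1)(K+Y)^{-1}(Z+1)\big)\le\tfrac1m\rank Y+\tau(YZK^{-1}Z),\label{eq:rank}\\
\tau(KZK^{-1}Z)\ge\tau(Z^2).\label{eq:amgm}
\end{gather}
\end{lemma}

\begin{proof}
Write $Y=VV^*$, where $V$ has $r=\rank Y$ columns. The block row $W=(K+Y)^{-1/2}(V\ \ K^{1/2})$ satisfies $WW^*=\bI$, and
\[
W\begin{pmatrix}\bI_r\\K^{-1/2}ZV\end{pmatrix}=(K+Y)^{-1/2}(Z+1)V .
\]
Comparing Hilbert--Schmidt norms gives \eqref{eq:rank}. For \eqref{eq:amgm}, diagonalize $K$ and use $t+1/t\ge2$.
\end{proof}

Let $T_1,\dots,T_J$ be finite groups of diagonal unitary matrices, and put $\cE_j(Z):=|T_j|^{-1}\sum_{U\in T_j}UZU^*$. The matrices fixed by $\cE_j$ form an algebra, and $\tau(YZ)=\tau(\cE_j(Y)Z)$ when $Z$ belongs to it. Also, $(\cE_jH)^{-1}\le\cE_j(H^{-1})$ for $H>0$, by operator convexity of the inverse.

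\begin{proposition}\label{prop:edges}
For every $\eta>0$, there is $\theta>0$ such that the following holds. Let $0<\delta\le1$, let $G\ge0$ with $\tau(G)=1$, and put $G_0:=\cE_1\cdots\cE_J(G)$. Suppose that matrices $0\le Y_j'\le Y_j$ and numbers $0\le\omega_j\le\theta$ satisfy:
\begin{enumerate}[(a)]
\item $\sum_jY_j\le G$, and $G-Y_j$ is fixed by $\cE_j$ for each $j$;
\item $\cE_j(Y_j)\le\omega_jG_0$ for each $j$, and $\sum_j\omega_j\le1+\theta$;
\item $\sum_j\tau(Y_j')\ge1-\theta$ and $\sum_j\rank Y_j'\le m/\delta$.
\end{enumerate}
Then $\lambda_{\min}(G)\le(1-\sqrt\delta)^2+\eta$ and $\lambda_{\max}(G)\ge(1+\sqrt\delta)^2-\eta$.
\end{proposition}

\begin{proof}
In this proof, $C$ denotes constants depending only on $\eta$. If the first inequality fails, put $z:=(1-\sqrt\delta)^2+\eta/2$ and $H:=G-z$. If the second fails, put $z:=(1+\sqrt\delta)^2-\eta/2$ and $H:=z-G$. Since $\tau(G)=1$, we have $0<z<1$ in the first case and $1<z<4$ in the second. In both cases,
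\begin{equation}\label{eq:z}
H\ge\eta/2\qquad\text{and}\qquad|1-\sqrt z|\le\sqrt\delta-\eta/8 .
\end{equation}
The matrix $G_0$ is an average of unitary conjugates of $G$. Its spectrum therefore lies on the same side of $z$ as that of $G$, at distance at least $\eta/2$. Define
\[
\psi:=G_0^{1/2}\big(G_0^{1/2}-\sqrt z\big)^{-1}.
\]
Then $\|\psi\|\le C$, every $\cE_j$ fixes $\psi$, and
\begin{equation}\label{eq:psi}
(\psi-1)G_0(\psi-1)=z\psi^2 .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\tau(\psi^2)\le1/\delta+C\theta .
\end{equation}
This suffices. Indeed, $t\mapsto t/(\sqrt t-\sqrt z)^2$ is convex on $[0,z)$ and on $(z,\infty)$, and $\tau(G_0)=1$. Jensen's inequality and \eqref{eq:claim} give $\delta\le(1+C\theta)(1-\sqrt z)^2$, which contradicts \eqref{eq:z} for small $\theta$.

To prove \eqref{eq:claim}, write $G':=\sum_jY_j'$, $r_j:=\frac1m\rank Y_j'$ and $\rho:=z\,\tau(\psi^2H^{-1})\le C$.

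\emph{Case 1: $H=G-z$.} Put $K_j:=\cE_j(H)\ge\eta/2$ and $H':=H+\theta G_0$. By (a), $K_j=H-Y_j+\cE_j(Y_j)$, so $K_j+Y_j'\le H'$ by (b). Apply \eqref{eq:rank} with $K=K_j$, $Y=Y_j'$ and $Z=\psi-1$. Since $\cE_j$ fixes $ZK_j^{-1}Z$, we get
\[
\tau(Y_j'\psi H'^{-1}\psi)\le r_j+\tau(Y_jZK_j^{-1}Z)\le r_j+\omega_j\,\tau(G_0ZK_j^{-1}Z)\le r_j+\omega_j\rho .
\]
The last step uses \eqref{eq:psi} and $K_j^{-1}\le\cE_j(H^{-1})$. Summing over $j$ gives
\[
\tau(G'\psi H'^{-1}\psi)\le1/\delta+\rho+C\theta .
\]
On the other hand, $G'=H'+z-D$, where $D:=\theta G_0+G-G'\ge0$ has $\tau(D)\le2\theta$. Also $H^{-1}-H'^{-1}=\theta H^{-1}G_0H'^{-1}$ is positive semidefinite with normalized trace at most $C\theta$. Hence \eqref{eq:amgm} gives
\[
\tau(G'\psi H'^{-1}\psi)\ge\tau(\psi^2)+\rho-C\theta ,
\]
and \eqref{eq:claim} follows.

\emph{Case 2: $H=z-G$.} By (a), $\cE_j$ fixes $R_j:=(H+Y_j)^{-1}$. Moreover, $R_j\le(H+Y_j')^{-1}$. Thus \eqref{eq:rank} with $K=H$, $Y=Y_j'$ and $Z=-\psi$ gives
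\begin{equation}\label{eq:case2}
\tau\big(\cE_j(Y_j')(\psi-1)R_j(\psi-1)\big)\le r_j+\tau(Y_j'\psi H^{-1}\psi).
\end{equation}
By (b) and (c), $\cE_j(Y_j')=\omega_jG_0-D_j$ with $D_j\ge0$ and $\sum_j\tau(D_j)\le2\theta$, and $\sum_j\omega_j\ge1-\theta$. Furthermore, $H^{-1}-R_j=H^{-1}Y_jR_j$ is positive semidefinite with normalized trace at most $C\tau(Y_j)\le C\theta$. By \eqref{eq:psi}, the left sides of \eqref{eq:case2} therefore sum to at least $\rho-C\theta$. By \eqref{eq:amgm}, the right sides sum to at most
\[
1/\delta+\tau\big((z-H)\psi H^{-1}\psi\big)\le1/\delta+\rho-\tau(\psi^2).
\]
This proves \eqref{eq:claim}.
\end{proof}

\subsection{The extremal sets}
The following standard estimate provides the low rank matrices $Y_j'$.

\begin{lemma}\label{lem:landau}
For $\theta\in(0,1)$, there is $C_\theta$ with the following property. Let $I\subseteq\R$ be a bounded interval, and let finitely many frequencies $\xi$ lie in an interval $W$. Then the Gram matrix of the $e_\xi$ in $L^2(I)$ dominates a positive semidefinite matrix of rank at most $|I||W|+C_\theta$ whose diagonal entries are at least $(1-\theta)|I|$.
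\end{lemma}

\begin{proof}
By translating and rescaling, assume $I=[0,1]$. Project the $e_\xi$ onto the span of those $e_n$, $n\in\Z$, with $n$ within distance $r$ of $W$, and take the Gram matrix of the projections. The squared norm lost is at most $\sum_{|n-\xi|>r}\pi^{-2}(n-\xi)^{-2}$, which is at most $\theta$ for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\theta>0$ be small, depending on $d$ and $\eta$.

\emph{Step 1: the set.} Since the reciprocals of the primes have infinite sum, there are distinct primes $p_1,\dots,p_J>2/\theta^2$ with $\sigma:=\sum_j1/p_j\in[\theta/2,\theta]$. Put $N:=p_1\cdots p_J$ and
\[
E_j:=\{x\in[0,1):p_j\text{ divides }\lfloor Nx\rfloor\},\qquad E:=\bigcup_jE_j,\qquad E_j^*:=E_j\setminus\bigcup_{i\ne j}E_i .
\]
By the Chinese remainder theorem, the sets $E_j$ are independent events of measure $1/p_j$. Hence $(1-\theta)\sigma\le\sum_j|E_j^*|\le|E|\le\sigma$. The numbers $\omega_j:=1/(p_j|E|)$ thus satisfy $\omega_j\le2\theta$ and $\sum_j\omega_j\le1+2\theta$. Modulo $1$, the translations by multiples of $1/p_j$ fix each $E_i$ with $i\ne j$, and they carry $E_j$ to $p_j$ sets that tile $[0,1)$. For a large integer $L$, depending only on $\theta$, define
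\[
\Omega:=\big(E+\{0,\dots,L-1\}\big)\times[0,1]^{d-1},\qquad|\Omega|=L|E| .
\]

\emph{Step 2: a finite set of frequencies.} Let $\Lambda$, $s_\lambda$, $A$, $B$ be as in the theorem, and let $M$ be a large integer. Since $D^+(\Lambda)\ge(1-\ve)|\Omega|$, some cube in the tiling $M\Z^d+[0,M)^d$ contains at least $(1-\theta)(1-\ve)|\Omega|M^d$ points of $\Lambda$. Write $\lambda=(n_\lambda+\xi_\lambda,\lambda')$ with $n_\lambda\in\Z$, $\xi_\lambda\in[0,1)$ and $\lambda'\in\R^{d-1}$. The cube contains a finite set $F\subseteq\Lambda$ with
\[
m:=\#F\ge\tfrac12(1-\theta)(1-\ve)|\Omega|M^d
\]
such that all $\xi_\lambda$, $\lambda\in F$, lie in the same one of the intervals $[0,\frac12)$ and $[\frac12,1)$. Let $s$ be the mean of $s_\lambda$ over $F$. After dividing the weights and the bounds by $s$, we may assume $s=1$.

\emph{Step 3: the matrices.} Fix $\kappa\ge0$ on $\R$ with $\int\kappa=1$ and Fourier transform supported in $[-\frac12,\frac12]$. For $\ell\in\{L-1,L+1\}$, put $\phi:=\one_{[0,\ell]}*\kappa$. Given a bounded $1$-periodic function $w\ge0$, let $Q(w)$ be the Gram matrix of $\{\sqrt{s_\lambda}\,e_\lambda\}_{\lambda\in F}$ with respect to the measure
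\[
(\ell|E|)^{-1}\phi(x_1)w(x_1)\,dx\quad\text{on }\R\times[0,1]^{d-1}.
\]
For $|\xi|<\frac12$, the periodization of $\phi e_\xi$ is constant, since its Fourier coefficients of nonzero index vanish. Therefore
\[
\int_\R\phi\,w\,e_{n+\xi}=\int_0^1w\,e_n\cdot\int_\R\phi\,e_\xi\qquad(n\in\Z,\ |\xi|<\tfrac12).
\]
So $Q(w)$ is the entrywise product of the rank one matrix $(\ell|E|)^{-1}(\sqrt{s_\lambda s_{\tilde\lambda}})_{\lambda,\tilde\lambda\in F}$ and the three Gram matrices of
\begin{equation}\label{eq:factors}
\{e_{n_\lambda}\}\text{ in }L^2([0,1],w),\qquad\{e_{\xi_\lambda}\}\text{ in }L^2(\R,\phi),\qquad\{e_{\lambda'}\}\text{ in }L^2([0,1]^{d-1}).
\end{equation}
In particular, translating $w$ by $\pm t$ conjugates $Q(w)$ by the diagonal unitary $(e^{2\pi in_\lambda t})_{\lambda\in F}$ or its inverse. Let $T_j$ be the group of these unitaries with $t\in p_j^{-1}\Z$.

Extend $\one_E$ and $\one_{E_j^*}$ periodically, and put $G:=Q(\one_E)$ and $Y_j:=Q(\one_{E_j^*})$. Then $\tau(G)=1$. Condition (a) of Proposition \ref{prop:edges} holds, because the $E_j^*$ are disjoint and $E\setminus E_j^*=\bigcup_{i\ne j}E_i$. Averaging over all the $T_j$ gives $G_0=Q(|E|)$. Hence $\cE_j(Y_j)\le Q(1/p_j)=\omega_jG_0$, which gives (b).

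We have $\phi=\int\kappa(t)\one_{[t,t+\ell]}\,dt$, and translating $\Omega$ does not change the Riesz bounds. An interval of length $L+1$ contains an interval $[n,n+L]$ with $n\in\Z$, and an interval of length $L-1$ is contained in one. Consequently,
\begin{equation}\label{eq:bounds}
G\ge\frac{AL}{L+1}\quad\text{if }\ell=L+1,\qquad G\le\frac{BL}{L-1}\quad\text{if }\ell=L-1 .
\end{equation}

\emph{Step 4: the ranks.} We apply Lemma \ref{lem:landau} to the factors \eqref{eq:factors} of $Y_j$. The set $E_j^*$ consists of $N|E_j^*|$ intervals of length $1/N$. So the first factor dominates a matrix of rank at most $|E_j^*|(M+C_\theta N)$. For large $L$, we have $\phi\ge1-\theta$ on a subinterval of $[0,\ell]$ of length at least $(1-\theta)\ell$. So the second factor dominates a matrix of rank at most $\ell/2+C_\theta$. The third factor is an entrywise product of $d-1$ Gram matrices on $[0,1]$, each of which dominates a matrix of rank at most $M+C_\theta$.

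Entrywise products preserve inequalities between positive semidefinite matrices, and rank is submultiplicative under them. We obtain $0\le Y_j'\le Y_j$ with $\tau(Y_j')\ge(1-\theta)^{d+3}|E_j^*|/|E|$ and
\[
\sum_j\rank Y_j'\le|E|(M+C_\theta N)(\ell/2+C_\theta)(M+C_\theta)^{d-1}\le\tfrac12(1+\theta)|\Omega|M^d ,
\]
provided that $L$ and then $M$ are large. Thus all hypotheses of Proposition \ref{prop:edges} hold, with $(d+4)\theta$ in place of $\theta$ and with $\delta:=(1-\ve)(1-\theta)/(1+\theta)$.

Apply that proposition, with $\eta/4$ in place of $\eta$, for both values of $\ell$. Note that $|\sqrt\delta-\sqrt{1-\ve}|\le2\theta$. For $\theta$ small and $L$ large, independently of $\ve$ and $\Lambda$, \eqref{eq:bounds} yields $A\le a(\ve)+\eta$ and $B\ge b(\ve)-\eta$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Euclidean space}
Euclidean space with Lebesgue measure satisfies the assumptions of Section \ref{sec:rkhs}.

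\subsubsection*{Reproducing kernels}
The kernels $\{k_x\}$ form a Parseval frame with $\nu=\mu_0$. By \eqref{eq:dc}, conditions \eqref{eq:wl} and \eqref{eq:hap} pass from $k_x$ to $k_x/\|k_x\|$. So Theorem \ref{thm:kernels} follows from Theorems \ref{thm:main} and \ref{thm:main2}(i).

\subsubsection*{Exponential systems}
The exponentials in $L^2(\Omega)$ are unitarily equivalent to the reproducing kernels of the Paley--Wiener space of $\Omega$. These have squared norm $|\Omega|$, and they have the frame measure/density property by \cite[Theorem 6.1]{BV25}. So Theorem \ref{thm:exp} follows from Theorems \ref{thm:main2}(i) and \ref{thm:main}(ii).

\subsubsection*{Gabor systems}
The time-frequency shifts of a unit vector $g\in L^2(\R^d)$ form a Parseval frame over $\R^{2d}$. It has the frame measure/density property by \cite[Theorem 3]{BCHL}; see \cite[Section 5]{BV26}. By Theorem \ref{thm:main2}(i) with $\eta=\frac12$, every such $g$ generates a Gabor Riesz sequence with $D^-(\Lambda)\ge1-\ve$ and bounds $\ve^2/8$ and $4C_0$.

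\subsection{Lie groups of polynomial growth}
Let $G$ be a connected noncompact Lie group of polynomial growth, with Haar measure $\mu$ and a left-invariant metric as in \cite[Section 5]{BV26}. Let $\pi$ be an irreducible, square-integrable projective representation of formal dimension $d_\pi$. For every unit vector $g$, the family $\{d_\pi^{1/2}\pi(x)g\}_{x\in G}$ is a Parseval frame with $\nu=d_\pi\mu$. Theorem \ref{thm:main} gives a Riesz sequence $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ with $D^-_\mu(\Lambda)\ge(1-\ve)d_\pi$ and lower bound $(1-\eta)a(\ve)$. The corresponding result in \cite{BV26} requires an integrability condition on the local maxima of the matrix coefficient of $g$, which is not needed here.

\end{document}
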